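\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\tm}{\widetilde\mu}
\newcommand{\vf}{\varphi}
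\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Degenerate principal series]{Jantzen coefficients and irreducibility of degenerate principal series of complex groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a representation of a complex semisimple group induced from a character of a parabolic subgroup is irreducible. The group, the parabolic subgroup and the character are arbitrary. The criterion has two parts. The first is the vanishing of the Jantzen coefficients of two scalar generalized Verma modules. The second is a finite condition in the Springer representation of a Richardson orbit. Whenever the first part holds, we show that the representation is semisimple and compute the dimension of its commutant. An example in type $E_6$ shows that the second part cannot be detected on Levi subgroups of corank one.
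\end{abstract}

\maketitle

\section{Introduction}

Generalized Verma modules are dual to the representations of a semisimple Lie group induced from a parabolic subgroup. A basic reason to study their simplicity is to find out when these induced representations are irreducible. The algebraic problem was solved by Jantzen \cite{J1}. Xiao and Zhang \cite{XZ} introduced the Jantzen coefficients, computed them by a reduction to basic systems, and made the solution explicit.

For the groups much less is known, even when the group is complex and the inducing representation is a character. The case of a Borel subgroup is classical \cite{PRV, Z}. For other parabolic subgroups there are general sufficient conditions due to Conze-Berline and Duflo \cite{CD}, and answers for particular families in $GL_n(\bbC)$ \cite{Go} and $Sp_{2n}(\bbC)$ \cite{Gr, Cl}. Induction at unipotent parameters is studied in \cite{BV, Ba, LMM}. The Kazhdan--Lusztig algorithm can decide any single case, but it does not describe the set of reducible parameters. In this paper we give a criterion for all complex groups, all parabolic subgroups and all characters. It involves no Kazhdan--Lusztig polynomials. Other real groups and inducing representations of higher dimension are not treated.

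We now state the results. Let $G$ be a simply connected complex semisimple group with Lie algebra $\frg$, Cartan subalgebra $\frh$, root system $\Phi$, simple system $\Delta$ and Weyl group $W$. A subset $I\subset\Delta$ determines a parabolic subgroup $P$, with Levi subgroup $L$ and Lie algebra $\frp=\frl\oplus\fru$. Let $\rho_I$ be the half sum of the positive roots of $\frl$, and put
\[
\frz^*:=\{\lambda\in\frh^*\mid\langle\lambda,\alpha^\vee\rangle=0\ \mbox{for all}\ \alpha\in I\}.
\]
For $\lambda\in\frz^*$, write $\tl=\rho_I+\lambda$. Let $N(\lambda)$ be the scalar generalized Verma module with highest weight $\tl-\rho$. The continuous characters of $P$ are the maps $p\mapsto p^{-\lambda}\bar p^{-\mu}$, where $\lambda,\mu\in\frz^*$ and $\mu-\lambda$ is integral. The \emph{degenerate principal series} $X_P(\lambda,\mu)$ is the Harish-Chandra module obtained from this character by normalized induction. Its composition factors do not change if $P$ is replaced by another parabolic subgroup with Levi subgroup $L$. So we may always arrange that $\mu-\lambda$ is dominant.

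Our starting point is the following result for a Borel subgroup $B$.

\smallskip
\noindent{\bf Zhelobenko's criterion} The module $X_B(\lambda,\mu)$ is reducible if and only if there is $\beta\in\Phi$ such that $\langle\lambda,\beta^\vee\rangle$ and $\langle\mu,\beta^\vee\rangle$ are both positive integers.
\smallskip

For general $P$ there is a second source of reducibility. Choose $e$ in the dense $P$-orbit of $\fru$, and let $Z$ be its centralizer in $G$. The conjugates of $P$ whose nilradical contains $e$ form a finite set $\{P_y\mid y\in Y\}$, on which $Z$ acts transitively. The Borel subgroups of $P_y$ form an irreducible component $C_y$ of the Springer fibre of $e$. The group $W$ acts on the top homology $H$ of this fibre. Let $\eps_\lambda\in\bbZ W$ be the sum of the elements of $W$ that fix $\tl$. Let $\chi_y$ be the algebraic character of $P_y$ corresponding to $\mu-\lambda$.

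\smallskip
\noindent{\bf Definition} (Definition \ref{resdef}) Suppose that $\tl$ is integral. A pair $(y,y')\in Y\times Y$ is \emph{resonant} if
\[
\eps_\lambda([C_y]-[C_{y'}])=\eps_\mu([C_y]-[C_{y'}])=0\quad\mbox{in}\ H
\]
and $\chi_y=\chi_{y'}$ on $Z\cap P_y\cap P_{y'}$. For general $\lambda$, the objects $Y$, $Z$, $H$ and the resonant pairs are formed in the group attached to the integral root system of $\tl$.
\smallskip

\noindent{\bf Theorem A} (Theorem \ref{mainthm}) Suppose that $\mu-\lambda$ is dominant. Then $X_P(\lambda,\mu)$ is irreducible if and only if both of the following conditions hold.
\begin{itemize}
\item[(1)] The modules $N(\lambda)$ and $N(-\mu)$ are simple; equivalently, all their Jantzen coefficients are zero.
\item[(2)] There is no resonant pair $(y,y')$ with $y\neq y'$.
\end{itemize}
If (1) holds, then $X_P(\lambda,\mu)$ is semisimple, and $\dim\End X_P(\lambda,\mu)$ is the number of $Z$-orbits of resonant pairs.
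\smallskip

Condition (1) is made explicit in all types by \cite{XZ}. It can also be stated one root at a time. Each $\beta\in\Phi\backslash\Phi_I$ determines a Levi subalgebra in which $\frl$ has corank one, and a scalar generalized Verma module $N_\beta(\lambda)$ for this subalgebra.

\smallskip
\noindent{\bf Theorem B} (Corollary \ref{rootcor}) Suppose that the moment map of $T^*(G/P)$ is birational onto its image, or that one of $\tl$, $\tm$ is regular. Then $X_P(\lambda,\mu)$ is reducible if and only if there is $\beta\in\Phi\backslash\Phi_I$ such that $N_\beta(\lambda)$ and $N_\beta(\mu)$ are both reducible.
\smallskip

This contains Zhelobenko's criterion and covers every parabolic subgroup in type $A$. In the other classical types, the homological part of resonance is decided by finite sums of values of Weyl group characters (Corollary \ref{charcor}). For unitary characters, condition (1) is automatic (Corollary \ref{unitcor}).

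One might expect irreducibility to be controlled by the Levi subgroups of corank one, as simplicity is by Jantzen's parabolic reduction. This is false.

\smallskip
\noindent{\bf Theorem C} (Theorem \ref{e6thm}) Let $G$ be of type $E_6$ and $L$ of type $A_3+A_1$. There is a character of $L$ which induces irreducibly to every Levi subgroup containing $L$ with corank one, but induces reducibly to $G$.
\smallskip

The proof of Theorem A begins by realizing $X_P(\lambda,\mu)$, under condition (1), as a bimodule of differential operators. This realization goes back to \cite{CD}. We then restrict to a Slodowy slice by Losev's functor \cite{L1}, a method used for quantizations of orbit covers in \cite{L2, LMM}. The restriction is a sum of lines indexed by $Y$, and the finite $W$-algebra acts on each line by a character. The main step is to decide when two of these characters coincide (Theorem \ref{sprthm}). Dodd \cite{Do} and Losev--Ostrik \cite{LO} relate finite dimensional modules of $W$-algebras to Springer representations, and our argument is in the same spirit. It is carried out directly, because we need to follow the individual components $C_y$ to singular parameters.

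Section 2 fixes notation and recalls standard facts. Section 3 contains the reduction lemmas. In section 4 we restrict to the slice, and in section 5 we compare the resulting characters. The criterion, its consequences and the examples are in section 6.

\section{Notations and definitions}

\subsection{Generalized Verma modules}

We keep the notation of the introduction. Let $\Phi_I$ and $W_I$ be the root system and the Weyl group of $\frl$, and put $\rho_P=\rho-\rho_I$. For $\nu\in\frh^*$, let $M(\nu)$ be the Verma module of highest weight $\nu-\rho$ and $L(\nu)$ its simple quotient. Put
\[
\theta(\nu)=\sum_{u\in W_I}(-1)^{\ell(u)}[M(u\nu)].
\]
Thus $[N(\lambda)]=\theta(\tl)$. We write $M^\vee$ for the dual of $M$ in the parabolic category $\caO^\frp$.

The module $N(\lambda)$ is free of rank one over the enveloping algebra of the opposite nilradical, which is a domain. Hence every proper quotient has Gelfand--Kirillov dimension less than $\dim\fru$. In particular,
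\begin{equation}\label{gkeq}
N(\lambda)\ \mbox{is simple}\iff\operatorname{GKdim}L(\tl)=\dim\fru.
\end{equation}

For $\beta\in\Phi\backslash\Phi_I$, let $\frl_\beta$ be the Levi subalgebra with roots $(\bbQ\Phi_I+\bbQ\beta)\cap\Phi$. It has a parabolic subalgebra with Levi factor $\frl$ whose nilradical has roots $(\bbQ\Phi_I+\bbQ^{>0}\beta)\cap\Phi$. Let $N_\beta(\lambda)$ be the corresponding scalar generalized Verma module, of infinitesimal character $\tl$. A Chevalley involution shows that $N_{-\beta}(\lambda)$ is simple if and only if $N_\beta(-\lambda)$ is.

\begin{theorem}[{\cite[Satz 3]{J1}}; see also {\cite[\S3]{XZ}}]\label{janthm}
The module $N(\lambda)$ is simple if and only if $N_\beta(\lambda)$ is simple for all $\beta\in\Phi^+\backslash\Phi_I$.
\end{theorem}

\subsection{Degenerate principal series}

We identify Harish-Chandra modules for $G$ with Harish-Chandra bimodules over $U(\frg)$. For $\frg$-modules $M$ and $M'$, let $\caL(M,M')$ be the bimodule of $\operatorname{ad}\frg$-finite linear maps $M\to M'$. The following facts are standard \cite{Du, CD, J2}.
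\begin{itemize}
\item[(X1)] $X_P(\lambda,\mu)\simeq\caL(N(\mu),N(\lambda)^\vee)$, and its Gelfand--Kirillov dimension is $2\dim\fru$.
\item[(X2)] In the Grothendieck group,
\[
[X_P(\lambda,\mu)]=\sum_{u\in W_I}(-1)^{\ell(u)}[X_B(u\tl,\tm)],
\]
and $[X_B(w\nu,w\nu')]=[X_B(\nu,\nu')]$ for $w\in W$. In particular $[X_P(\lambda,\mu)]$ depends only on $L$ and the character.
\item[(X3)] The contragredient of $X_P(\lambda,\mu)$ is $X_P(-\lambda,-\mu)$. Twisting the latter by the complex conjugation of the split real form gives $X_P(-\mu,-\lambda)$.
\end{itemize}
We call a bimodule \emph{small} if its Gelfand--Kirillov dimension is less than $2\dim\fru$.

\subsection{The Springer representation}\label{sprsub}

Put $\caP=G/P$ and $\caB=G/B$, and let $d=\dim P/B$. Identify $\frg$ with $\frg^*$. The moment map $\pi:T^*\caP\to\frg$ is proper. Its image is the closure of the Richardson orbit $\bbO=G\cdot e$, which has dimension $2\dim\fru$. It is a finite covering over $\bbO$, and $\pi^{-1}(e)=Y$. The degree $|Y|$ depends only on $L$ \cite{BM}.

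The Springer fibre $\caB_e$ has pure dimension $d$, and $H=H_{2d}(\caB_e,\bbQ)$. We normalize the action of $W$ so that a simple reflection $s$ acts by $-1$ on each component which is a union of lines of type $s$. This action commutes with that of $A=Z/Z^\circ$.

For a $W$-module $E$, let $E^{\sgn_I}$ be the subspace on which $W_I$ acts by its sign character. The classes $[C_y]$ form a basis of $H^{\sgn_I}$ \cite{BM}.

\section{Reduction lemmas}

In this section we reduce the problem to integral weights and show that condition (1) of Theorem A is necessary.

\subsection{Integral reduction}

Put
\[
\Phi'=\{\alpha\in\Phi\mid\langle\tl,\alpha^\vee\rangle\in\bbZ\}.
\]
This is also the integral root system of $\tm$ and of $\rho_I-\mu$. The set $I$ consists of simple roots of $\Phi'\cap\Phi^+$. Let $G'$ be the simply connected group with root system $\Phi'$, let $W'$ be its Weyl group, and let $P'$ be its parabolic subgroup given by $I$. Restriction to the coroots of $\Phi'$ turns $(\lambda,\mu)$ into a parameter $(\lambda',\mu')$ for $P'$. The weights $\rho_I+\lambda'$ and $\rho_I+\mu'$ are integral. If $\mu-\lambda$ is dominant, so is $\mu'-\lambda'$.

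\begin{definition}\label{resdef}
Form $Y$, $Z$, $H$, $\chi_y$, $\eps_{\lambda'}$ and $\eps_{\mu'}$ for the group $G'$ and the parameter $(\lambda',\mu')$. A pair $(y,y')\in Y\times Y$ is \emph{resonant} for $(\lambda,\mu)$ if $\eps_{\lambda'}$ and $\eps_{\mu'}$ both annihilate $[C_y]-[C_{y'}]$, and $\chi_y=\chi_{y'}$ on $Z\cap P'_y\cap P'_{y'}$.
\end{definition}

\begin{lemma}[Integral reduction]\label{intlem}
There is a multiplicity preserving bijection between the composition factors of $X_P(\lambda,\mu)$ and those of $X_{P'}(\lambda',\mu')$. Moreover, $N(\lambda)$ is simple if and only if $N(\lambda')$ is, and likewise for $N(-\mu)$.
\end{lemma}

\begin{proof}
Choose $v\in W'$ such that $\nu_0=v\tm$ is dominant for $\Phi'\cap\Phi^+$. By (X1) and (X2), the class $[X_P(\lambda,\mu)]$ is the image of
\[
\sum_{u\in W_I}(-1)^{\ell(u)}[M(vu\tl)]
\]
under the exact functor $\caL(M(\nu_0),-)$. For $\nu\in W'\tl$, this functor kills $L(\nu)$ unless $\langle\nu,\alpha^\vee\rangle\leq0$ for all positive roots $\alpha$ orthogonal to $\nu_0$. It sends the remaining $L(\nu)$ to pairwise nonisomorphic simple bimodules (\cite{BG}, \cite[Kapitel 6]{J2}).

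The same description holds for $G'$. By Soergel's theorem \cite{So}, the composition multiplicities of Verma modules in the two blocks agree. This proves the first assertion. The second follows from the same theorem, since $[N(\lambda)]=\theta(\tl)$.
\end{proof}

\subsection{Parabolic reduction}

\begin{lemma}\label{monlem}
Suppose that $\mu-\lambda$ is dominant integral.
\begin{itemize}
\item[(1)] If $N(\mu)$ is simple, then so is $N(\lambda)$.
\item[(2)] If $N(\lambda)$ or $N(-\mu)$ is reducible, then so is $X_P(\lambda,\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E$ be the simple $G$-module with lowest weight $\lambda-\mu$. As this weight is orthogonal to $I$, it is the weight of a one dimensional $\frp$-quotient of $E$. The tensor identity gives surjections
\begin{equation}\label{surjeq}
N(\mu)\otimes E\longrightarrow N(\lambda)\longrightarrow L(\tl).
\end{equation}
If $N(\mu)$ is simple, it therefore embeds in $L(\tl)\otimes E^*$. Then $\operatorname{GKdim}L(\tl)=\dim\fru$, and (1) follows from (\ref{gkeq}).

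By (\ref{surjeq}), the bimodule $\caL(N(\mu),L(\tl))$ is nonzero. It is a submodule of $X_P(\lambda,\mu)$ by (X1). It is killed on the left by the annihilator $J$ of $L(\tl)$, and
\[
\operatorname{GKdim}U(\frg)/J=2\operatorname{GKdim}L(\tl).
\]
If $N(\lambda)$ is reducible, this submodule is small, hence proper. If $N(-\mu)$ is reducible, apply the same argument to the pair $(-\mu,-\lambda)$ and use (X3).
\end{proof}

\begin{prop}[Parabolic reduction]\label{parprop}
Suppose that $\mu-\lambda$ is dominant integral. Then $N(\lambda)$ and $N(-\mu)$ are both simple if and only if there is no $\beta\in\Phi\backslash\Phi_I$ for which $N_\beta(\lambda)$ and $N_\beta(\mu)$ are both reducible.
\end{prop}

\begin{proof}
Let $\beta\in\Phi^+\backslash\Phi_I$, and apply Lemma \ref{monlem}(1) to $\frl_\beta$. It shows that $N_\beta(\lambda)$ and $N_\beta(\mu)$ are both reducible exactly when $N_\beta(\lambda)$ is reducible. Applied to $(-\mu,-\lambda)$, it shows that $N_{-\beta}(\lambda)$ and $N_{-\beta}(\mu)$ are both reducible exactly when $N_\beta(-\mu)$ is reducible. Now use Theorem \ref{janthm}.
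\end{proof}

\section{Restriction to the Slodowy slice}

In this section $\lambda$ and $\mu$ need not be integral, and $Y$, $Z$ and $\chi_y$ are formed in $G$ itself. We express the commutant of $X_P(\lambda,\mu)$ in terms of characters of a finite $W$-algebra.

\subsection{Losev's functor}

Complete $e$ to an $\mathfrak{sl}_2$-triple. Let $Q$ be the centralizer of the triple, $S$ the Slodowy slice and $\caW$ the finite $W$-algebra, so that $\gr\caW=\bbC[S]$. The group $Q$ is a Levi factor of $Z$. The unipotent radical of $Z$ acts trivially on $Y$, and each $\chi_y$ is trivial on it. So $Q$ may be used in place of $Z$ in all conditions concerning $Y$ and $\chi_y$.

\begin{theorem}[{\cite[Theorem 1.3.1 and \S3]{L1}}]\label{losthm}
There is an exact functor $M\mapsto M_\dagger$ from Harish-Chandra bimodules to $Q$-equivariant $\caW$-bimodules with the following properties.
\begin{itemize}
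\item[(1)] It is a tensor functor with $U(\frg)_\dagger=\caW$. It respects the left and right actions of the center of $U(\frg)$.
\item[(2)] A good filtration on $M$ induces a $Q$-stable filtration on $M_\dagger$ with
\[
\gr M_\dagger=\gr M\otimes_{\bbC[\frg]}\bbC[S].
\]
This is natural and compatible with tensor products.
\item[(3)] Consider the bimodules with associated variety in $\overline\bbO$. For these, $M_\dagger$ is finite dimensional, and is zero exactly when $M$ is small. The induced functor on the quotient by the small bimodules is fully faithful, and its image is closed under subquotients.
\end{itemize}
\end{theorem}

\subsection{Differential operators}

Let $\caD_\lambda$ be the sheaf of twisted differential operators on $\caP$ whose delta module at the base point has global sections $N(\lambda)$. Put
\[
D(\lambda,\mu)=\caL(N(\mu),N(\lambda)),\qquad D_\lambda=D(\lambda,\lambda).
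\]
We recall some facts from \cite{BB}. One has $D_\lambda=\Gamma(\caP,\caD_\lambda)$ and $\gr D_\lambda=\bbC[T^*\caP]$. By Frobenius reciprocity, $D(\lambda,\mu)$ is algebraically induced from the $P$-module $N(\lambda)\otimes\bbC_{\rho_P-\mu}$. It is the space of sections of a $(\caD_\lambda,\caD_\mu)$-bimodule whose associated graded sheaf is the line bundle on $T^*\caP$ of weight $\lambda-\mu$. In particular $\gr D(\lambda,\mu)$ is torsion free over $\bbC[\overline\bbO]$. Hence
\begin{equation}\label{tfeq}
D(\lambda,\mu)\ \mbox{has no nonzero small submodule.}
\end{equation}

The slice $S$ meets $\overline\bbO$ only at $e$, and does so transversally. By Theorem \ref{losthm}, $(D_\lambda)_\dagger$ is a filtered algebra whose associated graded algebra is the algebra $\bbC^Y$ of functions on $Y$. The grading comes from an action of $\bbC^\times$, which is trivial on the finite set $Y$. Thus
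\[
(D_\lambda)_\dagger=\bbC^Y=\bigoplus_{y\in Y}\bbC1_y,
\]
and the idempotents $1_y$ have filtration degree zero. The map $U(\frg)\to D_\lambda$ gives a homomorphism $\caW\to\bbC^Y$. Denote its components by
\[
\vf_{\lambda,y}:\caW\longrightarrow\bbC\qquad(y\in Y).
\]

\begin{lemma}\label{cclem}
Let $\caM$ be a coherent, strongly $G$-equivariant module over $\caD_\lambda\boxtimes\caD_\mu^{\mathrm{op}}$ on $\caP\times\caP$. Then $H^i(\caM)$ is small for $i>0$. For $y,y'\in Y$, the dimension of $1_yH^0(\caM)_\dagger1_{y'}$ is the multiplicity of the characteristic cycle of $\caM$ at $(y,y')$.
\end{lemma}

\begin{proof}
Choose an equivariant good filtration, with Rees sheaf $\caM_\hbar$. The sheaf $\gr\caM$ is supported on $T^*\caP\times_\frg T^*\caP$. This variety is proper over $\overline\bbO$ and finite over $\bbO$. Hence the modules $H^i(\gr\caM)$ are finitely generated over $\bbC[\frg]$, and for $i>0$ they are supported on $\overline\bbO\backslash\bbO$. There are exact sequences
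\[
0\to H^i(\caM_\hbar)/\hbar H^i(\caM_\hbar)\to H^i(\gr\caM)\to\ker\big(\hbar\mid H^{i+1}(\caM_\hbar)\big)\to0.
\]
By the graded Nakayama lemma, each $H^i(\caM_\hbar)$ is finitely generated over the Rees algebra of $U(\frg)$. For $i>0$, its reduction modulo $\hbar$ is supported on $\overline\bbO\backslash\bbO$, and therefore so is its $\hbar$-torsion.

It follows that $H^i(\caM)$ is small for $i>0$, and that $\gr H^0(\caM)\to H^0(\gr\caM)$ is an isomorphism over $\bbO$. By Theorem \ref{losthm}(2), $\gr H^0(\caM)_\dagger$ is the restriction of $\gr\caM$ to the fibre $Y\times Y$ over $e$. This identification respects $Q$ and the idempotents on both sides, which proves the lemma.
\end{proof}

Apply the lemma and its proof to the bimodule defining $D(\lambda,\mu)$, whose characteristic cycle is the diagonal. We obtain
\begin{equation}\label{lineeq}
D(\lambda,\mu)_\dagger=\bigoplus_{y\in Y}\ell_y,\qquad\dim\ell_y=1.
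\end{equation}
The algebra $\caW$ acts on $\ell_y$ by $\vf_{\lambda,y}$ on the left and by $\vf_{\mu,y}$ on the right. The group $Q$ permutes the lines transitively. The stabilizer $Q\cap P_y$ acts on $\ell_y$ by $\chi_y^{-1}$.

\subsection{The commutant}

\begin{theorem}\label{comthm}
Suppose that $N(\lambda)$ and $N(-\mu)$ are simple. Then $X_P(\lambda,\mu)$ is semisimple. The dimension of its endomorphism algebra is the number of $Z$-orbits of pairs $(y,y')\in Y\times Y$ such that
\begin{equation}\label{paireq}
\vf_{\lambda,y}=\vf_{\lambda,y'},\qquad\vf_{\mu,y}=\vf_{\mu,y'},\qquad\chi_y=\chi_{y'}\ \mbox{on}\ Z\cap P_y\cap P_{y'}.
\end{equation}
\end{theorem}

\begin{proof}
Write $X=X_P(\lambda,\mu)$. Since $N(\lambda)$ is simple, it is self-dual, and (X1) gives $X\simeq D(\lambda,\mu)$. By (\ref{tfeq}), $X$ has no nonzero small submodule. In the same way $X_P(-\mu,-\lambda)\simeq D(-\mu,-\lambda)$. So by (X3), $X$ has no nonzero small quotient.

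By (\ref{lineeq}), the two actions of $\caW$ on $X_\dagger$ generate a commutative semisimple algebra. This algebra is normalized by the reductive group $Q$. Hence $X_\dagger$ is a semisimple $Q$-equivariant bimodule.

Let $X_0$ be the socle of $X$. By Theorem \ref{losthm}(3), there is a submodule $X_1\subset X$ with $X_\dagger=(X_0)_\dagger\oplus(X_1)_\dagger$. Then $X_0\cap X_1$ is small, hence zero. Since $X_0$ is the socle, this forces $X_1=0$. So $X/X_0$ is small, hence zero, and $X$ is semisimple.

No summand of $X$ is small. Theorem \ref{losthm}(3) therefore gives $\End X=\End X_\dagger$. An endomorphism of $X_\dagger$ is a $Q$-invariant matrix of maps $\ell_y\to\ell_{y'}$ which commutes with both actions of $\caW$. The entry at $(y,y')$ can be nonzero only if the first two equalities in (\ref{paireq}) hold. A $Q$-orbit of such pairs contributes one dimension if the stabilizer of $(y,y')$ acts in the same way on $\ell_y$ and $\ell_{y'}$. Otherwise it contributes nothing. This is the third equality in (\ref{paireq}).
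\end{proof}

\section{Characters of the $W$-algebra and the Springer representation}

Throughout this section $\tl$ is integral. Our goal is the following theorem.

\begin{theorem}\label{sprthm}
Let $y,y'\in Y$. Then $\vf_{\lambda,y}=\vf_{\lambda,y'}$ if and only if
\[
\eps_\lambda([C_y]-[C_{y'}])=0.
\]
\end{theorem}

We will construct two maps on the same $W$-module. One is defined by the $W$-algebra and the other by characteristic cycles. The theorem will follow from the equality of their kernels.

\subsection{Translation}

Let $N_0=N(\rho_P)$. This is the generalized Verma module of highest weight $0$, and it is projective in $\caO^\frp$. The map $U(\frg)\to D_{\rho_P}$ is surjective \cite{BB}. Hence so is $\caW\to\bbC^Y$, and the characters $\vf_y:=\vf_{\rho_P,y}$ are pairwise distinct.

For $M\in\caO^\frp$ with integral weights, $\caL(N_0,M)$ is a right $D_{\rho_P}$-module. So we can define a finite dimensional left $\caW$-module
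\[
V_y(M)=\caL(N_0,M)_\dagger\,1_y.
\]
The functor $V_y$ is exact. By (\ref{lineeq}), $V_y(N(\lambda))$ is the character $\vf_{\lambda,y}$.

Let $E$ be a finite dimensional $G$-module. Then
\[
\caL(N_0,E\otimes M)=(E\otimes U(\frg))\otimes_{U(\frg)}\caL(N_0,M).
\]
By Theorem \ref{losthm}(1),
\[
V_y(E\otimes M)=(E\otimes U(\frg))_\dagger\otimes_\caW V_y(M).
\]
The bimodule $(E\otimes U(\frg))_\dagger$ is free over $\caW$ by Theorem \ref{losthm}(2). Projecting to generalized infinitesimal characters, we obtain exact translation functors on finite dimensional $\caW$-modules. Every $V_y$ intertwines them with the usual translation functors.

Let $\caK$ be the rational Grothendieck group of the subcategory of $\caO^\frp$ with infinitesimal character $\rho$. It is a $W$-module under
\[
z\cdot\theta(w\rho)=\theta(wz^{-1}\rho).
\]
It is isomorphic to $\Ind_{W_I}^W\sgn$, with generator $\theta(\rho)$. Let $K(\caW)$ be the rational Grothendieck group of finite dimensional $\caW$-modules, and define
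\[
\mathbf V:\caK\otimes\bbQ[Y]\longrightarrow K(\caW),\qquad k\otimes y\longmapsto V_y(k).
\]
Let $W$ act on the first factor. A simple reflection acts on $\caK$ as a wall-crossing functor minus the identity. Therefore $\ker\mathbf V$ is a $W$-submodule.

\begin{lemma}\label{tralem}
One has $\vf_{\lambda,y}=\vf_{\lambda,y'}$ if and only if $\eps_\lambda\theta(\rho)\otimes(y-y')\in\ker\mathbf V$.
\end{lemma}

\begin{proof}
Write $\tl=w\nu$ with $\nu$ dominant, and let $W_\nu$ be the stabilizer of $\nu$. Let $T$ be translation from $\rho$ to $\nu$, and $T^*$ translation from $\nu$ to $\rho$. Their effect on Verma modules \cite[Chapter 7]{H} gives
\[
T^*\theta(\tl)=\sum_{z\in W_\nu}\theta(wz\rho)=w^{-1}\eps_\lambda\theta(\rho),\qquad TT^*\theta(\tl)=|W_\nu|\,\theta(\tl).
\]
The two characters are equal exactly when $V_y$ and $V_{y'}$ agree on $\theta(\tl)$. Since both functors commute with $T$ and $T^*$, this happens exactly when they agree on $T^*\theta(\tl)$. The factor $w^{-1}$ can be removed because $\ker\mathbf V$ is $W$-stable.
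\end{proof}

\subsection{Characteristic cycles}

We use right $\caD$-modules on $\caB$ and $\caP$, that is, modules over the differential operators on the canonical bundle. On $\caP$ these are the $\caD_{\rho_P}$-modules.

The Euler characteristic of sheaf cohomology sends the standard module on the cell $BwB/B$ to $[M(w\rho)]$. It therefore identifies $\caK$ with the rational Grothendieck group of coherent $P$-equivariant $\caD$-modules on $\caB$.

The characteristic cycle of such a module lies over $\fru$. Restrict it to the dense orbit $P\cdot e$ and take the fibre over $e$. This gives a linear map
\[
c:\caK\longrightarrow H.
\]
We use the following known result. The characteristic cycle map is $W$-equivariant by \cite{KT}, and so is passage to the Springer fibre \cite[\S3.5]{CG}.

\begin{theorem}\label{ktthm}
With the normalization of \S\ref{sprsub}, the map $c$ is $W$-equivariant.
\end{theorem}

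Let $y_0\in Y$ correspond to $P$. The image of $c$ is fixed by the stabilizer of $y_0$ in $A$. So we can put $c_y=g\circ c$ for any $g\in A$ with $gy_0=y$. We obtain a $W$-equivariant map
\[
\mathbf c:\caK\otimes\bbQ[Y]\longrightarrow H,\qquad k\otimes y\longmapsto c_y(k).
\]

Let $q:\caB\to\caP$ be the projection. For a coherent $P$-equivariant $\caD$-module $\caN$ on $\caP$, let $q^*\caN$ be its smooth pullback as a right $\caD$-module. Then
\begin{equation}\label{pulleq}
H^{i+d}(\caB,q^*\caN)=H^i(\caP,\caN).
\end{equation}
Take $\caN$ to be the delta module at the base point. Then $[q^*\caN]=(-1)^d\theta(\rho)$, and the characteristic cycle of $q^*\caN$ is the conormal bundle of $P/B$. Hence
\begin{equation}\label{deltaeq}
c_y(\theta(\rho))=(-1)^d[C_y].
\end{equation}

\begin{lemma}\label{kerlem}
$\ker\mathbf V=\ker\mathbf c$.
\end{lemma}

\begin{proof}
Every irreducible constituent of $\caK$ contains a nonzero vector on which $W_I$ acts by sign. So every $W$-submodule $E$ of $\caK\otimes\bbQ[Y]$ is generated by $E^{\sgn_I}$. It suffices to compare the two kernels on $\caK^{\sgn_I}\otimes\bbQ[Y]$.

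The classes $[q^*\caN]$ lie in $\caK^{\sgn_I}$. They span a space whose dimension is the number of $P$-orbits on $\caP$. This number is $|W_I\backslash W/W_I|$, which equals $\dim\caK^{\sgn_I}$ by Mackey's formula. So these classes span $\caK^{\sgn_I}$.

Fix $\caN$. Let $\caM$ be the $G$-equivariant $\caD_{\rho_P}\boxtimes\caD_{\rho_P}^{\mathrm{op}}$-module on $\caP\times\caP$ whose fibre over the base point of the second factor is $\caN$. Let $m_{y',y}$ be the multiplicity of its characteristic cycle at $(y',y)$. Smooth pullback preserves multiplicities, so
\begin{equation}\label{ceq}
c_y([q^*\caN])=\sum_{y'\in Y}m_{y',y}[C_{y'}].
\end{equation}

On modules in $\caO^\frp$ with integral weights, algebraic induction from $P$ to $G$ is the functor $\caL(N_0,-)$. Its higher derived functors vanish there, because $N_0$ is projective. Therefore
\[
H^i(\caM)=\caL(N_0,H^i(\caP,\caN)).
\]
On $1_{y'}H^0(\caM)_\dagger1_y$, the algebra $\caW$ acts from the left by $\vf_{y'}$. Lemma \ref{cclem} and (\ref{pulleq}) now give
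\begin{equation}\label{veq}
V_y([q^*\caN])=(-1)^d\sum_{y'\in Y}m_{y',y}[\vf_{y'}].
\end{equation}
The classes $[C_{y'}]$ are linearly independent, and so are the classes $[\vf_{y'}]$. Comparing (\ref{ceq}) with (\ref{veq}), we see that $\mathbf V$ and $\mathbf c$ have the same kernel on $\caK^{\sgn_I}\otimes\bbQ[Y]$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{sprthm}}
By Lemmas \ref{tralem} and \ref{kerlem}, $\vf_{\lambda,y}=\vf_{\lambda,y'}$ if and only if $\mathbf c$ kills $\eps_\lambda\theta(\rho)\otimes(y-y')$. By Theorem \ref{ktthm} and (\ref{deltaeq}), the image of this element is $(-1)^d\eps_\lambda([C_y]-[C_{y'}])$.
\qed

\section{The irreducibility criterion}

In this section we prove the main theorem, simplify it in several cases and work out two exceptional examples.

\subsection{The main theorem}

\begin{theorem}\label{mainthm}
Let $\lambda,\mu\in\frz^*$ with $\mu-\lambda$ dominant integral. Then $X_P(\lambda,\mu)$ is irreducible if and only if $N(\lambda)$ and $N(-\mu)$ are simple and every resonant pair is diagonal.

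If $N(\lambda)$ and $N(-\mu)$ are simple, then $X_P(\lambda,\mu)$ is semisimple, and the dimension of its endomorphism algebra is the number of $Z$-orbits of resonant pairs.
\end{theorem}

\begin{proof}
By Lemma \ref{monlem}(2), we may assume that $N(\lambda)$ and $N(-\mu)$ are simple. By Lemma \ref{intlem}, so are $N(\lambda')$ and $N(-\mu')$. Theorem \ref{comthm} shows that $X_P(\lambda,\mu)$ and $X_{P'}(\lambda',\mu')$ are both semisimple. By Lemma \ref{intlem} again, they have the same list of multiplicities. Hence their endomorphism algebras have the same dimension.

For the group $G'$, Theorem \ref{sprthm} shows that (\ref{paireq}) is the condition of resonance. This proves the second assertion. A semisimple module of finite length is irreducible exactly when its endomorphism algebra has dimension one. The diagonal of $Y\times Y$ is a single resonant orbit, so the first assertion follows.
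\end{proof}

\subsection{Consequences}

\begin{cor}\label{rootcor}
Let $\mu-\lambda$ be integral. Suppose that $\pi$ is birational onto its image, or that one of $\tl$, $\tm$ is regular. Then $X_P(\lambda,\mu)$ is reducible if and only if $N_\beta(\lambda)$ and $N_\beta(\mu)$ are both reducible for some $\beta\in\Phi\backslash\Phi_I$.
\end{cor}

\begin{proof}
The hypothesis and the conclusion depend only on $L$ and the character. So we may assume that $\mu-\lambda$ is dominant. If $\pi$ is birational, then $|Y|=1$ in Theorem \ref{comthm}. If $\tl$ is regular, then $\eps_{\lambda'}=1$, and every resonant pair is diagonal. The same holds if $\tm$ is regular. In each case $X_P(\lambda,\mu)$ is irreducible exactly when $N(\lambda)$ and $N(-\mu)$ are simple. Apply Proposition \ref{parprop}.
\end{proof}

The map $\pi$ is birational when $P=B$, when $G$ is of type $A$, and when $P$ is the Jacobson--Morozov parabolic subgroup of an even nilpotent element.

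In classical types, $A$ acts on $H$ through an abelian group $\overline A$. In that situation resonance can be read from the character table of $W$. Write $H\otimes\bbC=\bigoplus_\psi\psi\otimes E_\psi$, where $\psi$ runs over the characters of $\overline A$. Put
\[
m_\psi(\lambda)=\sum_{z\in W,\ z\tl=\tl}\ \sum_{u\in W_I}(-1)^{\ell(u)}\operatorname{tr}(zu,E_\psi).
\]

\begin{cor}\label{charcor}
Suppose that $\tl$ is integral and that $A$ acts on $H$ through an abelian group $\overline A$. Let $y\in Y$ and $a\in\overline A$. Then $(y,ay)$ is resonant if and only if $\chi_y=\chi_{ay}$ on $Z\cap P_y$, and $\psi(a)=1$ for every $\psi$ such that $m_\psi(\lambda)\neq0$ or $m_\psi(\mu)\neq0$.
\end{cor}

\begin{proof}
Since $\overline A$ is abelian, $y$ and $ay$ have the same stabilizer. The permutation module $\bbC[Y]=(H\otimes\bbC)^{\sgn_I}$ is multiplicity free. So each $E_\psi^{\sgn_I}$ has dimension at most one. When it is nonzero, $[C_y]$ has a nonzero $\psi$-component.

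Up to a positive factor, $m_\psi(\lambda)$ is the trace of a product of two orthogonal projections on $E_\psi$. One projects onto $E_\psi^{\sgn_I}$ and the other onto the vectors fixed by the stabilizer of $\tl$. Hence $m_\psi(\lambda)=0$ exactly when $\eps_\lambda$ kills $E_\psi^{\sgn_I}$. The $\psi$-component of $[C_y]-[C_{ay}]$ is $1-\psi(a)$ times that of $[C_y]$, and the corollary follows.
\end{proof}

\begin{cor}\label{unitcor}
Suppose that the inducing character is unitary. Then $\dim\End X_P(\lambda,\mu)$ is the number of $Z$-orbits of resonant pairs, where $P$ is chosen so that $\mu-\lambda$ is dominant.
\end{cor}

\begin{proof}
Suppose that $N_\beta(\lambda)$ is reducible, and let $b$ be the orthogonal projection of $\beta$ to $\frz^*$. Then $N_\beta(\lambda)$ has a composition factor with parameter $\nu_I+\lambda-kb$. Here $k>0$, and $\nu_I\in\bbR\Phi_I$ is regular dominant integral for $\Phi_I$. Comparing eigenvalues of the Casimir element gives
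\[
2k\langle\lambda,b\rangle-k^2\langle b,b\rangle=\langle\nu_I,\nu_I\rangle-\langle\rho_I,\rho_I\rangle\geq0.
\]
Hence $\langle\lambda,b\rangle>0$. The character is unitary exactly when $\operatorname{Re}(\lambda+\mu)=0$. In that case $\langle\lambda,b\rangle$ and $\langle\mu,b\rangle$ cannot both be positive. By Proposition \ref{parprop}, $N(\lambda)$ and $N(-\mu)$ are simple, and Theorem \ref{mainthm} applies.
\end{proof}

\subsection{Exceptional examples}

The data on nilpotent orbits and the Springer correspondence used below can be found in \cite{Ca, Sp}.

\begin{example}
Let $\Phi=G_2$, and let $I$ consist of the long simple root. Let $\varpi$ be the fundamental weight orthogonal to $I$. Write $\lambda=s\varpi$ and $\mu=t\varpi$ with $t-s\in\bbZ^{\geq0}$.

If $\tl$ is not integral, every component of $\Phi'$ is of type $A$, so all resonant pairs are diagonal. Suppose that $\tl$ is integral, that is, $s\in\frac12+\bbZ$. Then $A=S_3$ and $|Y|=3$. The two dimensional representation of $A$ is paired in $H$ with the linear character of $W$ which is $-1$ on long reflections and $1$ on short ones. So for $y\neq y'$, the element $\eps_\lambda$ kills $[C_y]-[C_{y'}]$ exactly when $\tl$ is orthogonal to a long root.

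The values of $\tl$ on the coroots of the positive long roots are $1$ and $s\pm\frac12$. The group $Z\cap P_y\cap P_{y'}$ is unipotent for $y\neq y'$, so the condition on $\chi_y$ is empty. Therefore a nondiagonal resonant pair exists exactly when $s,t\in\{\pm\frac12\}$.

The modules $N(\pm\frac12\varpi)$ are basic in the sense of \cite{XZ}, and they are simple by \cite[\S6]{XZ}. So for these parameters $X_P(\lambda,\mu)$ is a direct sum of two inequivalent irreducible modules. For all other parameters it is irreducible if and only if $N(\lambda)$ and $N(-\mu)$ are simple.
\end{example}

\begin{theorem}\label{e6thm}
Let $\Phi=E_6$ and let $\Phi_I$ be of type $A_3+A_1$. There is $\lambda\in\frz^*$ such that $X_P(\lambda,\lambda)$ is reducible, while the corresponding degenerate principal series is irreducible for every Levi subgroup containing $L$ with corank one.
\end{theorem}

\begin{proof}
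Let $\varpi_4$ be the fundamental weight of the branch node. Its stabilizer $W_J$ is of type $2A_2+A_1$. The roots $\beta$ with $\langle\varpi_4,\beta^\vee\rangle=1$ are the weights $(i,j,k)$ of $\bbC^3\otimes\bbC^3\otimes\bbC^2$. The inner product of two of them is the number of equal coordinates minus one. So
\[
(2,2,2),\quad(1,1,1),\quad(3,3,2),\quad(2,3,1)
\]
form a simple system of type $A_3+A_1$. All subsystems of this type in $E_6$ are conjugate. Hence some $W$-conjugate of $\varpi_4$ has the form $\tl$ with $\lambda\in\frz^*$. The weight $\rho_I-\lambda$ is also conjugate to $\varpi_4$.

The orbit $\bbO=D_4(a_1)$ is even and has dimension $58$. It is the Richardson orbit of both $I$ and $J$, and $J$ gives its Jacobson--Morozov parabolic subgroup. The maximal ideal with infinitesimal character $\varpi_4$ has associated variety $\overline\bbO$ by \cite{BV}, since $\bbO$ is its own dual. So every simple highest weight module with this infinitesimal character has Gelfand--Kirillov dimension at least $29=\dim\fru$. By (\ref{gkeq}), $N(\lambda)$ and $N(-\lambda)$ are simple.

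By Theorem \ref{janthm}, $N_\beta(\lambda)$ is then simple for every $\beta\in\Phi\backslash\Phi_I$. The Levi subgroups containing $L$ with corank one are of type $A_5$, $A_4+A_1$ or $D_5$. In the last case, $L$ is the Jacobson--Morozov Levi subgroup of the even orbit $(3^2,1^4)$. So the moment map is birational in all three cases. Corollary \ref{rootcor} shows that the corank one inductions are irreducible.

For $G$ we have $A=S_3$. The nontrivial representations of $A$ are paired in $H$ with $\phi_{90,8}$ and $\phi_{20,10}$. The moment map for $J$ is birational, so $H^{\sgn_J}$ is a line fixed by $A$. Hence neither $\phi_{90,8}$ nor $\phi_{20,10}$ contains the sign character of $W_J$. Both are unchanged by tensoring with the sign character of $W$, so neither has a nonzero $W_J$-fixed vector. It follows that $A$ acts trivially on $\eps_\lambda H$. Since all $\chi_y$ are trivial, every pair in $Y\times Y$ is resonant.

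It remains to see that $|Y|>1$. Otherwise the cotangent bundles of the flag varieties of $I$ and $J$ would be two crepant resolutions of the same normal variety. They would then be isomorphic in codimension one. This is impossible, because their Picard groups have ranks $2$ and $1$. By Theorem \ref{mainthm}, $X_P(\lambda,\lambda)$ is reducible.
\end{proof}

\begin{thebibliography}{LMM}

\bibitem[Ba]{Ba} D. Barbasch, \emph{The unitary dual for complex classical Lie groups}, Invent. Math. 96 (1989), 103--176.

\bibitem[BV]{BV} D. Barbasch and D. Vogan, \emph{Unipotent representations of complex semisimple groups}, Ann. of Math. 121 (1985), 41--110.

\bibitem[BG]{BG} J. Bernstein and S. Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. 41 (1980), 245--285.

\bibitem[BB]{BB} W. Borho and J.-L. Brylinski, \emph{Differential operators on homogeneous spaces I}, Invent. Math. 69 (1982), 437--476.

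\bibitem[BM]{BM} W. Borho and R. MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983), 23--74.

\bibitem[Ca]{Ca} R. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[Cl]{Cl} P. Clare, \emph{On the degenerate principal series of complex symplectic groups}, J. Funct. Anal. 262 (2012).

\bibitem[CD]{CD} N. Conze-Berline and M. Duflo, \emph{Sur les repr\'esentations induites des groupes semi-simples complexes}, Compositio Math. 34 (1977), 307--336.

\bibitem[Do]{Do} C. Dodd, \emph{Injectivity of the cycle map for finite-dimensional $W$-algebras}, Int. Math. Res. Not. (2014).

\bibitem[Du]{Du} M. Duflo, \emph{Repr\'esentations irr\'eductibles des groupes semi-simples complexes}, Lecture Notes in Math. 497, Springer, 1975, 26--88.

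\bibitem[Go]{Go} D. Gourevitch, \emph{Composition series for degenerate principal series of $GL(n)$}, C. R. Math. Acad. Sci. Soc. R. Can. 39 (2017).

\bibitem[Gr]{Gr} K. Gross, \emph{The dual of a parabolic subgroup and a degenerate principal series of $Sp(n,\bbC)$}, Amer. J. Math. 93 (1971), 398--428.

\bibitem[H]{H} J. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\caO$}, Amer. Math. Soc., 2008.

\bibitem[J1]{J1} J. C. Jantzen, \emph{Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren}, Math. Ann. 226 (1977), 53--65.

\bibitem[J2]{J2} J. C. Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.

\bibitem[KT]{KT} M. Kashiwara and T. Tanisaki, \emph{The characteristic cycles of holonomic systems on a flag manifold related to the Weyl group algebra}, Invent. Math. 77 (1984), 185--198.

\bibitem[L1]{L1} I. Losev, \emph{Finite-dimensional representations of $W$-algebras}, Duke Math. J. 159 (2011), 99--143.

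\bibitem[L2]{L2} I. Losev, \emph{Deformations of symplectic singularities and orbit method for semisimple Lie algebras}, Selecta Math. 28 (2022); arXiv:1605.00592.

\bibitem[LMM]{LMM} I. Losev, L. Mason-Brown and D. Matvieievskyi, \emph{Unipotent ideals and Harish-Chandra bimodules}, arXiv:2108.03453.

\bibitem[LO]{LO} I. Losev and V. Ostrik, \emph{Classification of finite-dimensional irreducible modules over $W$-algebras}, Compos. Math. 150 (2014), 1024--1076.

\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85 (1967), 383--429.

\bibitem[So]{So} W. Soergel, \emph{Kategorie $\caO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990), 421--445.

\bibitem[Sp]{Sp} N. Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. 946, Springer, 1982.

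\bibitem[XZ]{XZ} W. Xiao and A. Zhang, \emph{Jantzen coefficients and simplicity of generalized Verma modules}, arXiv preprint, 2020.

\bibitem[Z]{Z} D. P. Zhelobenko, \emph{The analysis of irreducibility in the class of elementary representations of a complex semisimple Lie group}, Izv. Akad. Nauk SSSR Ser. Mat. 32 (1968), 108--133.

\end{thebibliography}

\end{document}
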